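\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, bm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\reals}{\mathbb R}
\newcommand{\BCE}{\mathrm{BCE}}
\newcommand{\BNE}{\mathrm{BNE}}

\title{Learning to Coordinate Bidders, One Bidder at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To coordinate the bidders in a first-price or all-pay auction, a mediator must implement a Bayes correlated equilibrium (BCE), often knowing the bidders' value distributions only through samples.
Fu and Lin proved that $\tilde O(\frac{n}{\eps^2})$ samples suffice to learn all monotone approximate BCEs of such an auction with $n$ bidders.
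Their proof bounds a pseudo-dimension, invokes a general uniform convergence theorem, and then transfers the guarantee to a product distribution.
We give a short, self-contained proof that needs none of these steps.
It also removes the logarithmic factors: for values in $[0,1]$, $\frac{8}{\eps^2}(n\ln 3+\ln\frac1\delta)$ samples suffice with probability $1-\delta$.
The argument consists of a telescoping sum, which separates the bidders, and an estimate for a one-dimensional random walk.
\end{abstract}

\section{Introduction}

In a non-truthful auction, how much a bidder should bid depends on the value distributions of her opponents.
The same is true when a mediator recommends strategies to the bidders.
The recommendations that bidders are willing to follow form a \emph{Bayes correlated equilibrium (BCE)}, and the set of BCEs changes with the distributions.
A mediator who only has samples therefore needs to know that equilibria computed from the samples remain equilibria in the real auction.

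Fu and Lin \cite{FL25} gave such a guarantee.
Suppose $n$ bidders have independent values in $[0,H]$.
Their main theorem says that, with probability at least $1-\delta$, after
\begin{equation}\label{eq:old}
O\left(\frac{H^2}{\eps^2}\left[n\log n\log\frac{H}{\eps}+\log\frac{n}{\delta}\right]\right)
\end{equation}
samples, the true distribution and the product of the empirical marginals have the same monotone approximate BCEs, up to an additive $2\eps$ in the incentive constraints.

Their proof has three layers.
A counting argument bounds the pseudo-dimension of the bidders' utility functions by $O(n\log n)$.
A theorem from statistical learning theory converts this bound into uniform convergence.
That theorem concerns the empirical distribution of value \emph{profiles}, which is not a product distribution, so a third argument shuffles the samples to pass to the product of the marginals.
Yet both distributions in the final statement are products, which suggests a question: \emph{Can we compare them directly, one bidder at a time?}

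\paragraph{Overview of Our Contributions.}
We show that we can, with a proof of about one page.
Theorem~\ref{thm:BCE} has the model, the estimator, and the conclusion of \cite[Theorem 4.6]{FL25}.
In particular, it allows ties, atoms, and continuous distributions.
The number of samples improves from \eqref{eq:old} to
\begin{equation}\label{eq:new}
M=\frac{8H^2}{\eps^2}\left(n\ln 3+\ln\frac1\delta\right).
\end{equation}
We use no complexity measure, no discretization, and no union bound over strategies or bidders.
Beyond the inequalities of Jensen and Markov, the only outside fact we need is the maximal inequality for a nonnegative supermartingale with finitely many steps.

\paragraph{Overview of Our Techniques.}
Against monotone strategies, a bid wins when every opponent's value stays below a threshold.
We thus have to compare $\prod_j(1-p_j)$ with $\prod_j(1-q_j)$, where $p_j$ and $q_j$ are the true and empirical probabilities that opponent $j$ passes her threshold.
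With $m$ samples, $|p_j-q_j|$ can be of order $1/\sqrt m$, and adding up $n$ such errors would require $m\approx n^2/\eps^2$ (here $H=1$).

Instead, we split each error into a relative part and an additive part:
\[
|p_j-q_j|\le\lambda(p_j+q_j)+Z_j .
\]
A telescoping sum shows that the relative parts cost at most $2\lambda$ \emph{in total}, however many bidders there are.
The additive parts do accumulate, but they are much smaller than the original errors: $Z_j$ is only of order $1/(\lambda m)$, for all thresholds at once.
The reason is that a random walk is unlikely to rise much more than $1/\lambda$ above a line of slope $\lambda$.
The total error is then of order $\lambda+n/(\lambda m)$, and taking $\lambda\approx\eps$ gives $m\approx n/\eps^2$.

\subsection{Related Works}

\paragraph{Learning Equilibria in Auctions.}
The closest works are \cite{FL25} and its preliminary version \cite{FL20}, which treats Bayes Nash equilibria.
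We know of no other proof of their theorem.
We keep their reduction from equilibria to utility estimation, and their observation that monotonicity turns comparisons of bids into thresholds on values.
What we replace is the statistical argument, namely Theorems 3.4 and 3.7 and Lemmas 3.8 and 4.3 of \cite{FL25}.

\paragraph{Learning on Product Distributions.}
Changing one coordinate at a time is the standard hybrid argument, used for auctions by Cai and Daskalakis \cite{CD17}.
For general classes of events, it gives a bound quadratic in the number of coordinates; see Holzman, Moran, and Shlimovich \cite{HMS26}.
The idea of exploiting the higher accuracy of empirical distributions in the tails appears in Guo, Huang, and Zhang \cite{GHZ19} and Guo, Huang, Tang, and Zhang \cite{GHTZ21}.
They obtain $\tilde O(n/\eps^2)$ bounds for revenue maximization and other strongly monotone problems through information-theoretic distances.
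In our argument, the weights in the hybrid sum do this job.
The order of \eqref{eq:new} could also be reached with heavier tools, by combining Talagrand's sharp bound for VC classes \cite{Tal94} with the shuffling idea of \cite{FL25}.
Our main contribution is the elementary proof.

\paragraph{Deviations of Empirical Distributions.}
The ingredients of our one-dimensional lemma are classical.
The second, ``ghost'' sample comes from Vapnik and Chervonenkis \cite{VC71}, and reading two merged samples as a random walk comes from Gnedenko and Korolyuk \cite{GK51}.
Mixed relative and additive error was used by Haussler \cite{Hau92}, and keeping a negative offset during symmetrization is the idea behind offset Rademacher complexity \cite{LRS15}.
Martingale proofs of related inequalities for one empirical distribution are given by Reeve \cite{Ree24} and by Jin, Tang, Wang, and Zhang \cite[Appendix A]{JTWZ26}.

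\section{Preliminary: Auctions and Equilibria}

We work in the model of \cite{FL25}.

\paragraph{Auctions.}
One item is sold to bidders $[n]=\{1,\dots,n\}$.
Bidder $i$ has a value $v_i\in T_i\subseteq[0,H]$, and the value profile is drawn from a product distribution $\bm D=\prod_i D_i$.
Bids lie in $[0,H]$.
The item goes to a highest bidder, chosen uniformly at random in case of a tie.
Write $x_i(\bm b)$ for the probability that $i$ wins under bids $\bm b$.
Her payment is $x_i(\bm b)f_i(b_i)+g_i(b_i)$, where $f_i$ and $g_i$ take values in $[0,H]$.
The first-price auction has $f_i(b)=b$ and $g_i=0$, and the all-pay auction has $f_i=0$ and $g_i(b)=b$.

\paragraph{Strategies and Equilibria.}
A \emph{strategy} of bidder $i$ is a map $\sigma_i:T_i\to[0,H]$, and it is \emph{monotone} if it is weakly increasing.
Let $\bm P$ be a product distribution on $\prod_j T_j$.
When her opponents play $\bm\sigma_{-i}$, the \emph{interim utility} of bidder $i$ with value $v_i$ and bid $b$ is
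\begin{equation}\label{eq:utility}
u_i^{\bm P}(v_i,b,\bm\sigma_{-i})
=\big(v_i-f_i(b)\big)\cdot\E_{\bm v_{-i}\sim\bm P_{-i}}\big[x_i(b,\bm\sigma_{-i}(\bm v_{-i}))\big]-g_i(b).
\end{equation}

\begin{definition}[Strategic-form BCE]\label{def:bce}
A distribution $Q$ over strategy profiles is an \emph{$\eps$-BCE on $\bm P$} if, for every bidder $i$, every $v_i\in T_i$, and every deviation rule $\phi_i$ that assigns a bid $\phi_i(\sigma_i,v_i)\in[0,H]$ to a recommended strategy and a value,
\[
\E_{\bm\sigma\sim Q}\Big[u_i^{\bm P}\big(v_i,\phi_i(\sigma_i,v_i),\bm\sigma_{-i}\big)-u_i^{\bm P}\big(v_i,\sigma_i(v_i),\bm\sigma_{-i}\big)\Big]\le\eps .
\]
A profile $\bm\sigma$ is an \emph{$\eps$-Bayes Nash equilibrium ($\eps$-BNE)} if the point mass on $\bm\sigma$ is an $\eps$-BCE.
\end{definition}

As in \cite{FL25}, $\BCE(\bm P,\eps)$ denotes the set of $\eps$-BCEs on $\bm P$ that recommend only monotone strategies, and $\BNE(\bm P,\eps)$ denotes the set of monotone $\eps$-BNEs.\footnote{Fu and Lin motivate the restriction by showing that exact BCEs are essentially monotone when a winner's payment strictly increases with her bid. Their learning theorem is stated for monotone equilibria, and our proof of it uses neither that result nor that assumption.}

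\paragraph{Our goal:}
We observe $m$ independent value profiles drawn from $\bm D$.
Let $E_j$ be the empirical distribution of the $m$ observed values of bidder $j$, and let $\bm E=\prod_j E_j$ be the \emph{empirical product distribution}.
We want to show that $\bm E$ and $\bm D$ have nearly the same monotone equilibria.

\section{Sample Complexity of Estimating Utility}

The main step is to show that $\bm E$ approximates all interim utilities against monotone strategies simultaneously.

\begin{theorem}[Utility estimation]\label{thm:utility}
Let $\eps>0$, $\delta\in(0,1)$, and $m\ge M$, with $M$ as in \eqref{eq:new}.
With probability at least $1-\delta$,
\begin{equation}\label{eq:close}
\big|u_i^{\bm D}(v_i,b,\bm\sigma_{-i})-u_i^{\bm E}(v_i,b,\bm\sigma_{-i})\big|<\eps
\end{equation}
for all bidders $i$, values $v_i\in T_i$, bids $b\in[0,H]$, and monotone strategies $\bm\sigma_{-i}$.
\end{theorem}

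\subsection{Excess Error and the Proof of Theorem~\ref{thm:utility}}

A \emph{ray} is an upward closed subset of $\reals$, that is, $(t,\infty)$, $[t,\infty)$, $\emptyset$, or $\reals$.
We measure how much error on rays is left after allowing a relative error $\lambda$.

\begin{definition}\label{def:excess}
For $\lambda>0$, the \emph{excess error} between distributions $D$ and $E$ on $\reals$ is\footnote{Every ray is a monotone limit of rays with rational endpoints, so the supremum can be taken over a countable family and is measurable when $D$ or $E$ is an empirical distribution.}
\[
Z_\lambda(D,E)=\sup_{\text{rays }I}\Big\{\,|D(I)-E(I)|-\lambda\big(D(I)+E(I)\big)\Big\}.
\]
\end{definition}

The empty ray shows that $Z_\lambda\ge0$.
The following lemma, which involves a single bidder, is proved in Section~\ref{sec:walk}.

\begin{lemma}\label{lem:excess}
Let $E$ be the empirical distribution of $m$ independent samples from any distribution $D$ on $\reals$.
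For every $\lambda>0$, we have $\E\big[e^{\lambda m Z_\lambda(D,E)}\big]\le3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:utility}]
Let $\lambda=\frac{\eps}{4H}$ and $Z_j=Z_\lambda(D_j,E_j)$.
Since $\bm D$ is a product distribution, $Z_1,\dots,Z_n$ are independent.
Markov's inequality and Lemma~\ref{lem:excess} give
\[
\Pr\Big[\sum_j Z_j\ge2\lambda\Big]
\le e^{-2\lambda^2m}\prod_j\E\big[e^{\lambda mZ_j}\big]
\le 3^n e^{-m\eps^2/(8H^2)}\le\delta .
\]
Fix any samples for which $\sum_jZ_j<2\lambda$.
We show that \eqref{eq:close} holds for every $i$, $v_i$, $b$, and monotone $\bm\sigma_{-i}$.

Break ties by a uniformly random priority order on the bidders, and condition on this order.
Opponent $j$ beats the bid $b$ when $\sigma_j(v_j)\ge b$ if she has priority over $i$, and when $\sigma_j(v_j)>b$ otherwise.
As $\sigma_j$ is monotone, in either case this happens exactly when $v_j$ lies in some ray $I_j$.
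Put $I_i=\emptyset$, $p_j=D_j(I_j)$, and $q_j=E_j(I_j)$.
Then bidder $i$ wins with probability $\prod_j(1-p_j)$ under $\bm D$, and with probability $\prod_j(1-q_j)$ under $\bm E$.

Changing one factor at a time,
\[
\prod_j(1-p_j)-\prod_j(1-q_j)=\sum_jw_j(q_j-p_j),
\qquad\text{where } w_j=\prod_{k<j}(1-p_k)\prod_{k>j}(1-q_k)\in[0,1].
\]
The weights satisfy
\[
\sum_jw_jp_j\le\sum_jp_j\prod_{k<j}(1-p_k)=1-\prod_k(1-p_k)\le1,
\]
and in the same way $\sum_jw_jq_j\le\sum_jq_j\prod_{k>j}(1-q_k)\le1$.
By Definition~\ref{def:excess}, therefore,
\[
\Big|\prod_j(1-p_j)-\prod_j(1-q_j)\Big|
\le\sum_jw_j\big(\lambda(p_j+q_j)+Z_j\big)
\le2\lambda+\sum_jZ_j<4\lambda=\frac{\eps}{H}.
\]
Averaging over the priority order, the winning probabilities under $\bm D$ and $\bm E$ differ by less than $\eps/H$.
Since $|v_i-f_i(b)|\le H$, \eqref{eq:close} follows from \eqref{eq:utility}.
\end{proof}

\subsection{A Random Walk and the Proof of Lemma~\ref{lem:excess}}\label{sec:walk}

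We use Ville's maximal inequality \cite{Vil39}: if $Y_0=1,Y_1,\dots,Y_N$ is a nonnegative supermartingale, then $\Pr[\max_rY_r\ge a]\le1/a$ for all $a>0$.
(It is Markov's inequality applied to the process stopped when it first reaches $a$.)

\begin{proof}[Proof of Lemma~\ref{lem:excess}]
Let $E'$ be the empirical distribution of $m$ further independent samples from $D$.
We have $\E[E'(I)]=D(I)$ for every ray $I$, and $Z_\lambda$ is convex in its first argument, being a supremum of convex functions.
Thus $Z_\lambda(D,E)\le\E[Z_\lambda(E',E)\mid E]$, and by Jensen's inequality it suffices to show that $\E\big[e^{\lambda mZ_\lambda(E',E)}\big]\le3$.

We may generate the two samples by drawing $2m$ values from $D$, listing them in weakly decreasing order, and giving an independent, uniformly random set of $m$ positions to $E$ and the rest to $E'$.
Let $\xi_r=1$ if position $r$ goes to $E$ and $\xi_r=-1$ otherwise, and let $S_r=\xi_1+\dots+\xi_r$, with $S_0=0$.
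Any ray $I$ contains exactly the first $r$ listed values for some $r$, and then $m(E(I)-E'(I))=S_r$ and $m(E(I)+E'(I))=r$.
Hence
\[
mZ_\lambda(E',E)\le W:=\max_{0\le r\le2m}\big(|S_r|-\lambda r\big).
\]

The walk is pulled toward zero: for $r<2m$, the remaining steps sum to $-S_r$ and come in random order, so $\E[\xi_{r+1}\mid\xi_1,\dots,\xi_r]=-S_r/(2m-r)$.
In the identity
\[
\cosh(2\lambda S_{r+1})=\cosh(2\lambda S_r)\cosh(2\lambda)+\xi_{r+1}\sinh(2\lambda S_r)\sinh(2\lambda),
\]
the last term therefore has nonpositive conditional expectation.
As $\cosh(2\lambda)\le e^{2\lambda^2}$, the process $Y_r=e^{-2\lambda^2r}\cosh(2\lambda S_r)$ is a nonnegative supermartingale with $Y_0=1$.
From $e^{|t|}\le2\cosh t$ we get $e^{2\lambda W}\le2\max_rY_r$, so Ville's inequality gives $\Pr[e^{\lambda W}\ge y]\le2/y^2$ for all $y>0$.
We conclude that
\[
\E\big[e^{\lambda W}\big]\le1+\int_1^\infty\frac{2}{y^2}\,dy=3. \qedhere
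\]
\end{proof}

\section{Sample Complexity of Learning BCE}

The main theorem now follows by the short reduction of \cite{FL25}, which we include for completeness.

\begin{theorem}[Learning BCE]\label{thm:BCE}
Let $\bm D$ be any product distribution on $\prod_iT_i\subseteq[0,H]^n$, and let $\eps>0$ and $\delta\in(0,1)$.
Let $\bm E$ be the empirical product distribution of $m\ge\frac{8H^2}{\eps^2}\big(n\ln3+\ln\frac1\delta\big)$ samples from $\bm D$.
With probability at least $1-\delta$, for all $\eps'\ge0$,
\[
\BCE(\bm E,\eps')\subseteq\BCE(\bm D,\eps'+2\eps)
\quad\text{and}\quad
\BCE(\bm D,\eps')\subseteq\BCE(\bm E,\eps'+2\eps).
\]
\end{theorem}

\begin{proof}
Suppose the conclusion of Theorem~\ref{thm:utility} holds, and let $Q$ recommend only monotone strategies.
Fix $i$, $v_i$, and $\phi_i$.
For each recommended profile $\bm\sigma$, apply \eqref{eq:close} once with $b=\sigma_i(v_i)$ and once with $b=\phi_i(\sigma_i,v_i)$.
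The bid in \eqref{eq:close} is arbitrary, so the deviation need not be monotone.
Averaging over $\bm\sigma\sim Q$, the expected gain in Definition~\ref{def:bce} changes by at most $2\eps$ when $\bm D$ and $\bm E$ are exchanged.
This gives both inclusions.
\end{proof}

Taking $Q$ to be a point mass, we also recover \cite[Theorem 4.7]{FL25} with the smaller sample size.

\begin{theorem}[Learning BNE]
On the same event, for all $\eps'\ge0$,
\[
\BNE(\bm E,\eps')\subseteq\BNE(\bm D,\eps'+2\eps)
\quad\text{and}\quad
\BNE(\bm D,\eps')\subseteq\BNE(\bm E,\eps'+2\eps).
\]
\end{theorem}

\section{Discussion}

The near-linear sample complexity found by Fu and Lin has a direct explanation.
Relative errors do not accumulate across opponents, and what remains is an additive error of order $1/(\lambda m)$ per opponent.
We close with two remarks on the scope of this argument.

\begin{itemize}
\item \textit{Lower bounds.}
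Fu and Lin show that, for $H=1$, large $n$, and small $\eps$ and $\delta$, every algorithm for utility estimation needs $\Omega(n/\eps^2)$ samples \cite[Theorem 3.9]{FL25}.
For a fixed small $\delta$, Theorem~\ref{thm:utility} matches this up to a constant factor, closing the logarithmic gap in their bounds.
Their lower bound concerns utilities, and we do not prove that learning equilibria requires as many samples.

\item \textit{Other estimators and correlated values.}
Our proof uses independence twice: to factor the winning probability, and to combine the excess errors.
It does not analyze the empirical distribution of value profiles, which \cite{FL25} treats as an intermediate step.
It would be interesting to know whether an equally direct argument works for weakly correlated values.
\end{itemize}

\begin{thebibliography}{JTWZ26}

\bibitem[CD17]{CD17}
Yang Cai and Constantinos Daskalakis.
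Learning multi-item auctions with (or without) samples.
In \emph{FOCS}, 2017.

\bibitem[FL20]{FL20}
Hu Fu and Tao Lin.
Learning utilities and equilibria in non-truthful auctions.
In \emph{NeurIPS}, 2020. arXiv:2007.01722.

\bibitem[FL25]{FL25}
Hu Fu and Tao Lin.
Learning to coordinate bidders in non-truthful auctions.
arXiv:2507.02801, 2025.

\bibitem[GHTZ21]{GHTZ21}
Chenghao Guo, Zhiyi Huang, Zhihao Gavin Tang, and Xinzhi Zhang.
Generalizing complex hypotheses on product distributions: Auctions, prophet inequalities, and Pandora's problem.
In \emph{COLT}, 2021.

\bibitem[GHZ19]{GHZ19}
Chenghao Guo, Zhiyi Huang, and Xinzhi Zhang.
Settling the sample complexity of single-parameter revenue maximization.
In \emph{STOC}, 2019.

\bibitem[GK51]{GK51}
Boris V. Gnedenko and Vladimir S. Korolyuk.
On the maximum discrepancy between two empirical distributions.
\emph{Doklady Akademii Nauk SSSR}, 80, 1951.

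\bibitem[Hau92]{Hau92}
David Haussler.
Decision theoretic generalizations of the PAC model for neural net and other learning applications.
\emph{Information and Computation}, 100(1), 1992.

\bibitem[HMS26]{HMS26}
Ron Holzman, Shay Moran, and Alexander Shlimovich.
Uniform laws of large numbers in product spaces.
In \emph{COLT}, 2026. arXiv:2603.24493.

\bibitem[JTWZ26]{JTWZ26}
Yaonan Jin, Wei Tang, Yifan Wang, and Mengxiao Zhang.
Query-sample tradeoffs for revenue maximization.
arXiv:2611.31982, 2026.

\bibitem[LRS15]{LRS15}
Tengyuan Liang, Alexander Rakhlin, and Karthik Sridharan.
Learning with square loss: Localization through offset Rademacher complexity.
In \emph{COLT}, 2015.

\bibitem[Ree24]{Ree24}
Henry W. J. Reeve.
A short proof of the Dvoretzky--Kiefer--Wolfowitz--Massart inequality.
arXiv:2403.16651, 2024.

\bibitem[Tal94]{Tal94}
Michel Talagrand.
Sharper bounds for Gaussian and empirical processes.
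\emph{Annals of Probability}, 22(1), 1994.

\bibitem[VC71]{VC71}
Vladimir N. Vapnik and Alexey Ya. Chervonenkis.
On the uniform convergence of relative frequencies of events to their probabilities.
\emph{Theory of Probability and Its Applications}, 16(2), 1971.

\bibitem[Vil39]{Vil39}
Jean Ville.
\emph{\'Etude critique de la notion de collectif}.
Gauthier-Villars, 1939.

\end{thebibliography}

\end{document}
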